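\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{The Resultant of a Mixed Bivariate System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact matrix formula for the sparse resultant of three Laurent polynomials in two variables with three arbitrary supports. The resultant is the Pfaffian of an explicit skew-symmetric matrix whose entries are linear in the coefficients and whose size is the smallest possible. Khetan's determinantal formula requires the three Newton polygons to be equal. We also extend that formula, with integer entries given by a combinatorial rule, to all mixed systems in which the translations carrying the sum of two polygons into the third form a set of area less than $2$. The constant $2$ is optimal for matrices of this type, so the Pfaffian is needed to cover all supports.
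\end{abstract}

\section{Introduction}

Let $A_1,A_2,A_3\subset\Z^2$ be finite nonempty sets with convex hulls $P_1,P_2,P_3$, and consider the Laurent polynomials
\[ f_i=\sum_{a\in A_i}C_{ia}x^a ,\qquad i=1,2,3, \]
with indeterminate coefficients. For $I\subset\{1,2,3\}$ put $P_I=\sum_{i\in I}P_i$, with $P_\emptyset=\{0\}$, and let $n_I$ be the number of lattice points of $P_I$. We abbreviate $P=P_{123}$ and $N=n_{123}$. Unless stated otherwise, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Let
\[ \mu_k=\MV(P_i,P_j)=\area(P_i+P_j)-\area(P_i)-\area(P_j). \]

\begin{definition}[\cite{DS}]
The \emph{sparse resultant} $\Res\in\Z[C_{ia}]$ is the primitive polynomial, unique up to sign, defining the direct image in coefficient space of the variety $\{(x,f): x\in(\C^*)^2,\ f_1(x)=f_2(x)=f_3(x)=0\}$.
\end{definition}

If the closure of the set of systems with a root in the torus is a hypersurface, then $\Res$ is a power of its irreducible equation. Otherwise $\Res=\pm1$. In all cases $\Res$ is homogeneous of degree $\mu_k$ in the coefficients of $f_k$ \cite{DS}. When the $P_i$ are two-dimensional and the differences within the $A_i$ jointly generate $\Z^2$, it is the irreducible resultant of \cite{GKZ}. If $\dim P<2$ then $\Res=\pm1$, so we assume that $\dim P=2$. The supports are subject to no other condition.

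For general supports, $\Res$ is known to be a quotient of two determinants \cite{CE,D,DJS} and the determinant of a complex \cite{GKZ,W,DJ,BC}. Groh and Zach \cite{GZ} give an algorithm for Weyman's complex, which for some supports and twists shrinks to one matrix. Formulas consisting of one matrix with no extraneous factor are known for special families. Khetan found one for all unmixed systems in two variables \cite{K1} and in three variables \cite{K2}, and asked in \cite{K1} for an extension to mixed systems. In the mixed case there are such formulas for ternary forms of degrees $d_1\le d_2\le d_3\le d_1+d_2+1$ \cite{J,DD} and for families of multihomogeneous systems \cite{EM,BMT}. The hybrid matrices of \cite{DE} give in general a multiple of the resultant. Eisenbud and Schreyer \cite{ES} showed how rank two bundles lead to Pfaffian formulas for Chow forms, which is again the unmixed situation.

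Our first result applies to every bivariate system. For $a\in\Z^2$ let $\theta_a=2^{a_1}3^{a_2}$, and put
\[ g_I(T)=\prod_{a\in P_I\cap\Z^2}(T-\theta_a)=\sum_{t\in\Z} g_{I,t}T^t,\qquad \lambda_t=g_{123,t},\qquad \nu_k=\mu_i+\mu_j. \]
The $\theta_a$ are distinct and positive, so $\lambda_0,\dots,\lambda_N$ are nonzero.

\begin{theorem}\label{t:pf}
Let $M_k$ be the $\nu_i\times\nu_j$ matrix with entries
\[ (M_k)_{pq}=\sum_{t=0}^N\frac{g_{jk,\,t-p}\;g_{ik,\,t-q}}{\lambda_t}\,f_k(2^t,3^t),\qquad 0\le p<\nu_i,\quad 0\le q<\nu_j . \]
For all supports $A_1,A_2,A_3$, the skew-symmetric matrix
\[ M=\begin{pmatrix}0&M_3&-M_2^T\\-M_3^T&0&M_1\\M_2&-M_1^T&0\end{pmatrix} \]
satisfies $\Pf M=\pm c\cdot\Res$, where $c$ is the nonzero rational number given in \eqref{e:c}.
\end{theorem}

Dividing the first row and column by $c$ removes the constant. The entries of $M$ are linear forms in the $C_{ia}$, and its size is $2(\mu_1+\mu_2+\mu_3)=2\deg\Res$. No smaller skew-symmetric matrix with linear entries has a Pfaffian of this degree. The theorem also adds to the unmixed case, where the matrix of \cite{K1} has cubic entries and pure Sylvester determinants are available only for special polygons \cite{KSG}.

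Our second result says when a determinant of Khetan's type can be used instead.

\begin{definition}
A \emph{hybrid matrix} is a square matrix whose rows and columns are labeled by subsets of $\{1,2,3\}$ in the following way. The entry in a row labeled $J$ and a column labeled $I$ is zero unless $J\subsetneq I$. In that case it is a multilinear form in the coefficient vectors of the $f_i$, $i\in I\setminus J$.
\end{definition}

The matrix of \cite{K1} is hybrid, with column labels $i$ and $123$ and row labels $\emptyset$ and $jk$. Let
\[ E_k=\{u\in\R^2: u+P_i+P_j\subset P_k\}. \]

\begin{theorem}\label{t:det}
If $\area(E_1)+\area(E_2)+\area(E_3)<2$, then $\pm\Res$ is the determinant of a hybrid matrix
\[ H=\begin{pmatrix}L&B_1&B\\0&K&B_2\\0&0&\tilde L\end{pmatrix} \]
over $\Z[C_{ia}]$, with rectangular blocks. The entries of $L,K,\tilde L$ are linear, those of $B_1,B_2$ are quadratic, and those of $B$ are cubic. They are given by formula \eqref{e:H}.

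The bound is sharp. For ternary forms of degrees $1,1,4$ the sum of the areas is $2$, and $\Res$ is not the determinant of any hybrid matrix.
\end{theorem}

The hypothesis holds whenever no polygon contains a translate of the sum of the other two in its interior. This includes all unmixed systems. For ternary forms it is exactly the condition $d_3\le d_1+d_2+1$ mentioned above.

\begin{example}
For ternary forms of degrees $1,1,4$ we have $(\mu_1,\mu_2,\mu_3)=(4,4,1)$. Although there is no hybrid determinant, Theorem \ref{t:pf} gives an $18\times18$ Pfaffian with blocks of sizes $5,5,8$.
\end{example}

Section \ref{s:toric} collects what we need about toric surfaces and determinants of complexes, and Section \ref{s:formula} states the formulas for $c$ and $H$. Theorem \ref{t:pf} is proved in Section \ref{s:pf}. Sections \ref{s:weyman} and \ref{s:twist} prove Theorem \ref{t:det}, and Section \ref{s:future} lists what remains open.

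\section{Toric Surfaces}\label{s:toric}

Let $\eta_1,\dots,\eta_s$ be the primitive inner normals of $P$ in counterclockwise order, and put $a_{I,r}=-\min_{P_I}\langle\cdot,\eta_r\rangle$. Over an algebraically closed field $\kk$, let $X$ be the toric surface of the normal fan of $P$, with invariant prime divisors $D_1,\dots,D_s$. We also write $P_I$ for the Cartier divisor $\sum_r a_{I,r}D_r$. The line bundle $\OO(P_I)$ is generated by the monomials at the vertices of $P_I$, and it has no higher cohomology. Its space of sections $S_I$ has the monomials $x^a$, $a\in P_I\cap\Z^2$, as a basis. Moreover $P_i\cdot P_j=\mu_k$. These facts hold in every characteristic; see \cite{Dan,Ful}.

The lattice perimeter is additive under Minkowski sums, if a segment is counted twice. Hence Pick's formula gives $n_{I\cup J}-n_I-n_J+1=\MV(P_I,P_J)$ for disjoint $I$ and $J$. In particular
\begin{equation}\label{e:pick}
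N+1-n_k-n_{ij}=\nu_k,\qquad N-n_{ik}-n_{jk}+n_k=\mu_k .
\end{equation}

Let $Y$ be the set of systems $f=(f_1,f_2,f_3)$ over $\kk$ with a common zero on $X$. Since $A_i$ contains the vertices of $P_i$, the pairs consisting of a point of $X$ and a system vanishing there form a vector bundle over $X$. Its dimension is one less than the number of coefficients. So $Y$ is a proper irreducible closed set, and it is the closure of the set of systems with a root in the torus.

\begin{lemma}\label{l:rec}
Let $G\in\mathbb{Q}(C_{ia})$ be homogeneous of degree $\mu_k$ in $f_k$ for each $k$. Suppose that $G$ is regular and nonzero at every complex point outside $Y$, and that $G$ is a unit of the local ring $\Z[C_{ia}]_{(p)}$ for every prime $p$. Then $G=\pm\Res$.
\end{lemma}

\begin{proof}
The divisor of $G$ is supported on $Y$. So $G$ is a constant times a power of the equation of $Y$, or a constant if $Y$ is not a hypersurface. Comparing degrees gives $G=\gamma\Res$ with $\gamma\in\mathbb{Q}$. As $\Res$ is primitive, the last hypothesis forces $\gamma=\pm1$.
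\end{proof}

An exact complex $0\to F_0\to F_1\to F_2\to F_3\to0$ of vector spaces with bases has a determinant \cite[Appendix A]{GKZ}. We normalize it so that a single isomorphism $\Phi:F_p\to F_{p+1}$ has determinant $(\det\Phi)^{(-1)^p}$. The following standard properties hold up to sign.
\begin{enumerate}
\item[(D1)] Replacing the basis of $F_p$ by one of determinant $\tau$ multiplies the determinant by $\tau^{(-1)^p}$.
\item[(D2)] The determinant is multiplicative in short exact sequences with compatible bases.
\item[(D3)] The dual complex, with $F_{3-p}^*$ in position $p$, has the same determinant.
\item[(D4)] A complex of free modules over a local domain that is exact modulo the maximal ideal has a unit as its determinant.
\end{enumerate}

Let $\mathcal K(S)$ be the Koszul complex of $f_1,f_2,f_3$,
\[ 0\to S_\emptyset\to S_1\oplus S_2\oplus S_3\to S_{23}\oplus S_{13}\oplus S_{12}\to S_{123}\to0, \]
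with the monomial bases. The next statement is a case of Cayley's formula \cite{GKZ,DJ}. We include a proof because we need the exact constant.

\begin{proposition}\label{p:cayley}
If $f\notin Y$ then $\mathcal K(S)$ is exact. Its determinant is $\pm\Res$.
\end{proposition}

\begin{proof}
For $f\notin Y$ the Koszul complex of the sheaves $\OO(P_I)$ is exact. Its terms have no higher cohomology, so $\mathcal K(S)$ is exact. This holds in every characteristic. By (D4), the determinant therefore satisfies the last two hypotheses of Lemma \ref{l:rec}. Multiplying $f_k$ by $z$ has the same effect on the matrices as dividing by $z$ the bases of the $S_I$ with $k\in I$. By (D1) the degree in $f_k$ is $n_k-n_{ik}-n_{jk}+N$, which is $\mu_k$ by \eqref{e:pick}.
\end{proof}

\section{Formulas for $c$ and $H$}\label{s:formula}

Let $v_I$ be the Vandermonde product of the numbers $\theta_a$, $a\in P_I\cap\Z^2$, and let $\Lambda=\lambda_0\lambda_1\cdots\lambda_N$. The constant in Theorem \ref{t:pf} is
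\begin{equation}\label{e:c}
c=\frac{v_{123}}{\Lambda}\prod_{k=1}^3\Bigl(\frac{v_k}{v_{ij}}\;g_{k,0}^{\,N+1-n_k}\prod_{t=N+1-n_k}^N\lambda_t\Bigr).
\end{equation}

\begin{example}
Take $f_1,f_2$ linear in $x_1$ and $f_3$ linear in $x_2$. Then $(\nu_1,\nu_2,\nu_3)=(1,1,2)$ and
\[ (\lambda_0,\dots,\lambda_6)=(1728,\,-4032,\,3444,\,-1400,\,287,\,-28,\,1). \]
The columns $M_1^T$ and $M_2$ are the images of the coefficient vectors of $f_1$ and $f_2$ under
\[ \frac1{21525}\begin{pmatrix}-78&426\\-179&1168\end{pmatrix}. \]
So $\Pf M=\pm\frac{66}{2059225}\Res$, in agreement with \eqref{e:c}.
\end{example}

The matrix $H$ depends on a vector $\ell\in\Z^s$, which we call the \emph{twist}. For $m\in\Z^2$ put
\[ W_I(m)=\{r:\langle m,\eta_r\rangle+\ell_r<a_{I,r}\}\subset\{1,\dots,s\}. \]
Since $\langle u,\eta_r\rangle\ge-a_{i,r}$ for $u\in A_i$, we have
\begin{equation}\label{e:incl}
W_{I\setminus i}(m+u)\subset W_I(m)\qquad(i\in I,\ u\in A_i).
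\end{equation}
We regard $\{1,\dots,s\}$ as the vertex set of a cycle. A nonempty proper subset $W$ is a union of maximal arcs. Each arc has a \emph{start}, namely its element $r$ with $r-1\notin W$ modulo $s$. Let $\sigma(W)$ be the smallest start, and call the other starts \emph{secondary}.

\begin{definition}
A \emph{cell} with label $I$ is one of the following:
\begin{itemize}
\item a pair $(I,m)$ with $W_I(m)=\emptyset$, which has \emph{level} $0$;
\item a triple $(I,m,r)$ with $r$ a secondary start of $W_I(m)$, which has level $1$;
\item a pair $(I,m)$ with $W_I(m)=\{1,\dots,s\}$, which has level $2$.
\end{itemize}
The twist is \emph{admissible} if every cell has level $|I|-1$ or $|I|$. The cells of level $|I|-1$ then index the columns of $H$, and those of level $|I|$ index the rows.
\end{definition}

Consider a column with data $I,m$ and a row with data $J,m'$, where $J\subsetneq I$. A \emph{path} between them is an ordering $i_1,\dots,i_q$ of $I\setminus J$, together with exponents $u_t\in A_{i_t}$ such that $m+u_1+\dots+u_q=m'$. Its \emph{sign} is that of the permutation sorting the list $i_1,\dots,i_q,J$, with $J$ written in increasing order. By \eqref{e:incl} the sets
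\[ W^t=W_{I\setminus\{i_1,\dots,i_t\}}(m+u_1+\dots+u_t) \]
form a chain $W^0\supset W^1\supset\dots\supset W^q$.

If the column has level $1$ and start $r$, let $\Gamma$ be the arc of $W^0$ starting at $r$. Suppose the column has level $2$. If $W^1$ is proper and contains both $s$ and $1$, let $\Gamma=\{1,\dots,e\}$, where $e+1$ is the least index outside $W^1$. Otherwise let $\Gamma=\emptyset$. Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false. The \emph{weight} of the path is
\[ w=\begin{cases}
1&\text{if both cells have level $0$ or both have level $2$},\\
[r'\in\Gamma]-[\sigma(W^q)\in\Gamma]&\text{if the row has level $1$ and start $r'$},\\
[\sigma(W^{q-1})\in\Gamma]&\text{if the row has level $0$ and the column does not}.
\end{cases} \]
In the last line $w=0$ if $\Gamma$ or $W^{q-1}$ is empty. The entry of $H$ in the given row and column is
\begin{equation}\label{e:H}
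\sum_{\text{paths}}\text{sign}\cdot w\cdot C_{i_1u_1}\cdots C_{i_qu_q}.
\end{equation}
Entries for which $J$ is not a proper subset of $I$ are zero. Ordering the rows and columns by level gives the block form in Theorem \ref{t:det}.

\begin{theorem}\label{t:adm}
For every admissible twist, $H$ is a finite square matrix and $\det H=\pm\Res$.
\end{theorem}

\begin{example}
Let
\[ f_1=C_{10}+C_{11}x_1,\qquad f_2=C_{20}+C_{21}x_1x_2,\qquad f_3=C_{30}+C_{31}x_1^{-1}x_2. \]
The normals are $(0,1),(-1,1),(-1,-1),(0,-1),(1,-1),(1,1)$, and the twist $\ell=(0,0,1,0,0,0)$ is admissible. The columns are $(13,(0,0),4)$ and $(123,(0,-1))$. The rows are $(\emptyset,(0,0))$ and $(3,(1,0),4)$. Each entry has one path of nonzero weight, and
\[ H=\begin{pmatrix}B_1&B\\K&B_2\end{pmatrix}=\begin{pmatrix}C_{10}C_{30}&-C_{11}C_{20}C_{31}\\C_{11}&-C_{10}C_{21}\end{pmatrix}. \]
Its determinant $C_{11}^2C_{20}C_{31}-C_{10}^2C_{21}C_{30}$ is the resultant.
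\end{example}

\section{The Pfaffian}\label{s:pf}

We evaluate the sections of $\OO(P)$ at $N+1$ points, where they satisfy exactly one linear relation. Such sets of points have the Cayley--Bacharach property. Beauville \cite{B} and Casnati \cite{C} use them to construct rank two Ulrich bundles, whose relation to Pfaffians goes back to \cite{ES}. That construction motivates the spaces $U_I$ below, but our proof needs only linear algebra and Proposition \ref{p:cayley}.

Let $V=\C^{N+1}$, with coordinates $y_0,\dots,y_N$, the componentwise product, and the nondegenerate symmetric form
\[ (y,y')=\sum_{t=0}^N\lambda_ty_ty'_t . \]
We send a Laurent polynomial to the vector of its values at the points $(2^t,3^t)$, so that $x^a$ goes to $(\theta_a^t)_t$. This map is injective on each $S_I$, by Vandermonde's determinant, and we regard $S_I$ as a subspace of $V$. It is also convenient to encode $y\in V$ by the polynomial $\hat y(T)=\sum_t\lambda_ty_tT^t$. Then
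\[ (y,x^a)=\hat y(\theta_a), \]
so $y\in S_I^\perp$ if and only if $g_I$ divides $\hat y$.

Write $\bar I$ for the complement of $I$. For lattice points $a\in P_I$ and $b\in P_{\bar I}$ we have $(x^a,x^b)=g_{123}(\theta_{a+b})=0$. Hence $S_I\subset S_{\bar I}^\perp$, and we may define
\[ U_I=S_{\bar I}^\perp/S_I . \]
The form induces a perfect pairing between $U_I$ and $U_{\bar I}$. The dimension of $U_I$ is $N+1-n_I-n_{\bar I}$. By \eqref{e:pick},
\[ U_\emptyset=U_{123}=0,\qquad \dim U_k=\dim U_{ij}=\nu_k . \]

A basis of $U_I$ gives an \emph{adapted basis} of $V$. It consists of the monomials of $S_I$, lifts of the basis of $U_I$, and vectors $w_b$ with $(w_b,x^{b'})=\delta_{bb'}$ for $b,b'\in P_{\bar I}\cap\Z^2$. Let $\tau_I$ be its determinant in the standard basis of $V$. The pairing matrix between the adapted bases for $I$ and $\bar I$ is block antitriangular. Its antidiagonal blocks are two identity matrices and the matrix $G_I$ of the pairing between $U_I$ and $U_{\bar I}$. Therefore
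\begin{equation}\label{e:gram}
\det G_I=\pm\Lambda\,\tau_I\tau_{\bar I}.
\end{equation}
For $I=\emptyset$ this reads $\Lambda\tau_\emptyset\tau_{123}=\pm1$.

\begin{lemma}\label{l:basis}
The vectors $u_{k,p}$ defined by $\hat u_{k,p}=T^pg_{ij}$, for $0\le p<\nu_k$, give a basis of $U_k$. With these bases,
\[ \Lambda^2\tau_1\tau_2\tau_3\tau_{123}=\pm c. \]
\end{lemma}

\begin{proof}
The $u_{k,p}$ lie in $S_{ij}^\perp$. For the $\hat w_b$ take the Lagrange polynomials of degree less than $n_{ij}$. List the $w_b$, then the $u_{k,p}$, then the monomials of $S_k$, and write the associated polynomials in the basis $1,T,\dots,T^N$. The resulting matrix has determinant $\pm\Lambda\tau_k$, and it is block triangular with blocks of sizes $n_{ij},\nu_k,n_k$. The first diagonal block is an inverse Vandermonde matrix and the second is unitriangular. The third is $(\lambda_t\theta_a^t)$, with $N+1-n_k\le t\le N$ and $a\in P_k\cap\Z^2$. Thus
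\[ \Lambda\tau_k=\pm\frac{v_k}{v_{ij}}\;g_{k,0}^{\,N+1-n_k}\prod_{t=N+1-n_k}^N\lambda_t . \]
This is nonzero, which proves the first claim. For $I=123$ we may take $w_0=(0,\dots,0,1)$, because $\lambda_N=1$. So $\tau_{123}=\pm v_{123}$, and \eqref{e:c} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pf}]
Fix a system $f\notin Y$ with real coefficients. Give $U_k$ the basis of Lemma \ref{l:basis}, and give $U_{ij}$ any basis. Let
\[ \mathcal K(V):\quad 0\to V\to V^3\to V^3\to V\to0 \]
be the Koszul complex of multiplication by $f_1,f_2,f_3$, with one copy of $V$ for each subset $I$. It is the direct sum of the Koszul complexes of the $N+1$ nonzero vectors $f(2^t,3^t)\in\C^3$. Hence it is exact, and in the standard bases its determinant is $\pm1$.

For $k\notin I$, multiplication by $f_k$ maps $S_I$ into $S_{I\cup k}$. Being self-adjoint, it also maps $S_{\bar I}^\perp$ into $S_{\bar I\setminus k}^\perp$. So the subspaces $S_I\subset S_{\bar I}^\perp\subset V$ define a filtration of $\mathcal K(V)$ by subcomplexes. The bottom piece is $\mathcal K(S)$. The top quotient has terms $V/S_{\bar I}^\perp=S_{\bar I}^*$, and up to signs of the summands it is the dual of $\mathcal K(S)$. The middle piece has only two nonzero terms, in positions $1$ and $2$:
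\[ \Phi:U_1\oplus U_2\oplus U_3\to U_{23}\oplus U_{31}\oplus U_{12},\qquad \Phi(y)_{jk}=f_jy^{(k)}-f_ky^{(j)}, \]
where $y=(y^{(1)},y^{(2)},y^{(3)})$. The whole complex and the two outer pieces are exact, so $\Phi$ is an isomorphism.

We compute the determinant of $\mathcal K(V)$ in the adapted bases in two ways. Using (D1) on the left, and (D2), (D3) and Proposition \ref{p:cayley} on the right, we get
\begin{equation}\label{e:two}
\pm\frac{\tau_\emptyset\,\tau_{12}\tau_{13}\tau_{23}}{\tau_1\tau_2\tau_3\,\tau_{123}}=\frac{\Res(f)^2}{\det\Phi}.
\end{equation}

Pairing $U_{jk}$ with $U_i$ turns $\Phi$ into the bilinear form
\[ \Omega(y,z)=\sum_{i=1}^3\bigl(\Phi(y)_{jk},z^{(i)}\bigr)=\sum_{t=0}^N\lambda_t\det\bigl(y_t,\,z_t,\,f(2^t,3^t)\bigr) \]
on $U_1\oplus U_2\oplus U_3$. Here $y_t,z_t\in\C^3$ are the $t$-th coordinates of representatives. This form is skew-symmetric and vanishes on each $U_i\times U_i$. Its value on $(u_{i,p},u_{j,q})$ is $(f_ku_{i,p},u_{j,q})$, which equals $(M_k)_{pq}$. So its matrix is $M$. By \eqref{e:gram} and \eqref{e:two},
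\[ \det M=\pm\det\Phi\prod_{k=1}^3\Lambda\tau_k\tau_{ij}
=\pm\Lambda^3(\tau_1\tau_2\tau_3)^2\,\frac{\tau_{123}}{\tau_\emptyset}\,\Res(f)^2 . \]
Since $1/\tau_\emptyset=\pm\Lambda\tau_{123}$, Lemma \ref{l:basis} gives $(\Pf M)^2=\pm c^2\Res(f)^2$. The numbers $\Pf M$, $c$ and $\Res(f)$ are real, so the sign is $+$. The real systems outside $Y$ are Zariski dense. Hence $(\Pf M)^2=c^2\Res^2$ as polynomials, and the theorem follows.
\end{proof}

\section{The Weyman Complex}\label{s:weyman}

The matrix $H$ is the differential of Weyman's complex \cite{W} for the Weil divisor $D=\sum\ell_rD_r$. That complex can be obtained by contracting a double complex, as is done algorithmically in \cite{GZ}. On a toric surface the Cousin complex (compare \cite{Kem}) is small enough for the contraction to be written in closed form.

For $W\subset\{1,\dots,s\}$ let $F(W)$ be the complex
\[ F^0=\Z\ \xrightarrow{\ d\ }\ F^1=\{\text{functions on }W\}\ \xrightarrow{\ d\ }\ F^2=\{\text{functions on the edges inside }W\}. \]
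The first map is the inclusion of the constants. The second is given by $d\varphi(\{r-1,r\})=\varphi(r)-\varphi(r-1)$. Put
\[ F_I=\bigoplus_{m\in\Z^2}F(W_I(m)). \]
For $i\in I$ and $u\in A_i$, restriction along \eqref{e:incl} defines a map of complexes $x^u:F_I\to F_{I\setminus i}$.

\begin{lemma}\label{l:cousin}
The complex $F_I\otimes\kk$ is the complex of global sections of an acyclic resolution of $\OO(D-P_I)$. The maps $x^u$ come from maps of these resolutions that lift multiplication by $x^u$.
\end{lemma}

\begin{proof}
For a cone $\tau$ of the fan, let $R_\tau$ be the quotient of $\kk[\Z^2]$ by the span of those $x^m$ for which some ray of $\tau$ has its index outside $W_I(m)$. This is a module over the coordinate ring of the chart $X_\tau$. Let $\mathcal R_\tau$ be the direct image on $X$ of the associated sheaf. It has no higher cohomology, since $X_\tau$ and its inclusion in $X$ are affine. The quotient maps, with the signs above, give a complex
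\[ \mathcal R_0\to\bigoplus_{\dim\tau=1}\mathcal R_\tau\to\bigoplus_{\dim\tau=2}\mathcal R_\tau \]
whose global sections are $F_I\otimes\kk$.

Let $\tau'$ be the cone spanned by $\eta_{r-1}$ and $\eta_r$. If $\tau$ is not a face of $\tau'$, then $X_\tau\cap X_{\tau'}$ is obtained from $X_\tau$ by inverting a monomial that acts locally nilpotently on $R_\tau$. So $\mathcal R_\tau$ vanishes on $X_{\tau'}$. The sections of the complex over $X_{\tau'}$ in degree $m$ are therefore $F(W_I(m)\cap\{r-1,r\})\otimes\kk$. This is exact unless the intersection is empty, in which case it is $\kk$ in position $0$. The intersection is empty precisely when $x^m$ is a section of $\OO(D-P_I)$ over $X_{\tau'}$. This proves the first statement. The second holds because multiplication by $x^u$ on $\kk[\Z^2]$ descends to each $R_\tau$, by \eqref{e:incl}.
\end{proof}

Next we contract $F(W)$ onto its cohomology. We define an inclusion $\iota$, a projection $\pi$, and a homotopy $h$ of degree $-1$.
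\begin{itemize}
\item If $W=\emptyset$, then $F(W)=\Z$. Take $\iota=\pi=1$ and $h=0$.
\item If $W$ is nonempty and proper, the cohomology lies in position $1$ and has a basis $e_r$ indexed by the secondary starts. Let $\iota(e_r)$ be the indicator function of the arc starting at $r$. For $\varphi\in F^1$ put
\[ \pi(\varphi)=\sum_r\bigl(\varphi(r)-\varphi(\sigma(W))\bigr)e_r,\qquad h(\varphi)=\varphi(\sigma(W)). \]
For $\psi\in F^2$ let $h(\psi)$ be the unique function that vanishes at all starts and satisfies $dh(\psi)=\psi$.
\item If $W$ is the whole cycle, the cohomology is $\Z$ in position $2$. Let $\iota(1)$ be the indicator of the edge $\{s,1\}$, and let $\pi(\psi)$ be the sum of the values of $\psi$. Put $h(\varphi)=\varphi(1)$ and $h(\psi)(r)=\sum_{t=2}^r\psi(\{t-1,t\})$.
\end{itemize}
In each case substitution shows that
\begin{equation}\label{e:sdr}
\pi\iota=1,\qquad dh+hd=1-\iota\pi,\qquad h^2=0,\quad h\iota=0,\quad \pi h=0 .
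\end{equation}
By Lemma \ref{l:cousin}, the cells with label $I$ and level $e$ index a basis of $H^e(X,\OO(D-P_I))$. In particular there are finitely many cells.

We use the homological perturbation lemma \cite{Cr} in the following form. Suppose that \eqref{e:sdr} contracts a complex onto its cohomology, that $d+\kappa$ is another differential on the same graded module, and that $h\kappa$ is nilpotent. Then
\begin{equation}\label{e:hpl}
\sum_{q\ge1}\pi\kappa(-h\kappa)^{q-1}\iota
\end{equation}
is a differential on the cohomology, and the complex so obtained is homotopy equivalent to the one with differential $d+\kappa$.

\begin{proof}[Proof of Theorem \ref{t:adm}]
Consider $\bigoplus_IF_I\otimes\Z[C_{ia}]$, with $F_I^e$ placed in degree $e-|I|$. On the summand $I$ multiply $d$ and $h$ by $(-1)^{|I|}$. Let $\kappa$ be the Koszul differential, which maps $F_I$ to $F_{I\setminus i}$ by $(-1)^{\#\{i'\in I:\,i'<i\}}f_i$. The perturbation lemma gives a complex with the cells as a basis. By admissibility the columns lie in degree $-1$, the rows lie in degree $0$, and there is nothing else.

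We identify its differential. Expanding each $\kappa$ in \eqref{e:hpl} gives a sum over paths, and the Koszul signs multiply to the sign of the path. For the moment ignore the signs attached to the factors $h$. A path between two cells of level $0$, or two cells of level $2$, contributes $1$. A column of level $1$ is sent by $\iota$ to the indicator function of $\Gamma$. A column of level $2$ is sent to the indicator of the edge $\{s,1\}$. Restricting this to $W^1$ and applying $h$ gives the indicator function of $\Gamma$; in particular it gives $0$ if the edge is lost or if $W^1$ is the whole cycle. In both cases there are two ways to finish. For a row of level $1$ we restrict to $W^q$ and apply $\pi$, which gives $[r'\in\Gamma]-[\sigma(W^q)\in\Gamma]$. For a row of level $0$ we restrict to $W^{q-1}$ and apply $h$, which gives $[\sigma(W^{q-1})\in\Gamma]$. The last restriction is then the identity on $F^0$. These are the weights of Section \ref{s:formula}.

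Each factor $-h$ in \eqref{e:hpl} carries the sign $+$ on a summand with $|I|=1$ and the sign $-$ on a summand with $|I|=2$. So the differential differs from $H$ only by the signs of the blocks $B$ and $B_2$. Changing the signs of all rows and all columns of level $2$ turns it into $H$.

Now specialize to a system $f\notin Y$ over an algebraically closed field. The Koszul complex of the sheaves $\OO(D-P_I)$ is the tensor product of $\OO(D)$ with an exact complex of vector bundles, so it is exact. By Lemma \ref{l:cousin} its hypercohomology is computed by $d+\kappa$. Hence the specialized matrix $H$ is invertible. It follows that $H$ is square, that $\det H$ has no complex zero outside $Y$, and that $\det H$ is not divisible by any prime.

As for any hybrid matrix, $\det H$ is homogeneous in $f_k$. Its degree is the number of columns whose label contains $k$ minus the number of such rows. This number is
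\[ \chi(D-P_k)-\chi(D-P_{ik})-\chi(D-P_{jk})+\chi(D-P_{123}). \]
For a coherent sheaf $\mathcal F$ of rank one and Cartier divisors $P_i,P_j$, the second difference $\chi(\mathcal F)-\chi(\mathcal F(-P_i))-\chi(\mathcal F(-P_j))+\chi(\mathcal F(-P_i-P_j))$ equals $P_i\cdot P_j$ \cite[Chapter I]{Kl}. So the degree is $\mu_k$, and Lemma \ref{l:rec} completes the proof.
\end{proof}

\section{The Choice of Twist}\label{s:twist}

We obtain admissible twists by splitting $P$ into two real polygons. The small generic translation in the proof is a device of Canny and Emiris \cite{CE}.

\begin{proposition}\label{p:split}
Suppose that $P=P'+P''$, where $P'$ and $P''$ are convex polygons with real vertices, possibly degenerate. If neither of them contains a lattice translate of $P_{12}$, $P_{13}$ or $P_{23}$, then there is an admissible twist.
\end{proposition}

\begin{proof}
Put $a'_r=-\min_{P'}\langle\cdot,\eta_r\rangle$ and $a''_r=-\min_{P''}\langle\cdot,\eta_r\rangle$, so that $a'_r+a''_r=a_{123,r}$. By compactness the hypothesis survives when $P',P''$ are replaced by $P'+\delta,P''-\delta$ for small $\delta$. So we may assume that no $a'_r$ is an integer. Take $\ell_r=\lfloor a'_r\rfloor$. Then
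\begin{align*}
r\in W_I(m)&\iff\langle m,\eta_r\rangle+a'_r<a_{I,r},\\
r\notin W_I(m)&\iff\langle -m,\eta_r\rangle+a''_r<a_{\bar I,r}.
\end{align*}
Being Minkowski summands of $P$, both $P'$ and $P''$ are cut out by inequalities with the normals $\eta_r$. So $W_I(m)$ is empty if and only if $m+P_I\subset P'$, and it is the whole cycle if and only if $-m+P_{\bar I}\subset P''$. The hypothesis therefore excludes cells of level $0$ with $|I|=2$ and cells of level $2$ with $|I|=1$.

The vectors $\eta$ with $\langle y-m,\eta\rangle>0$ for all $y\in P'$ form a convex cone that does not contain $0$. The set $W_\emptyset(m)$ consists of the indices of the $\eta_r$ in this cone, so it is empty or a single proper arc. Thus all cells with label $\emptyset$ have level $0$. The same argument with $P''$ shows that the complement of $W_{123}(m)$ is empty or a single proper arc. Thus all cells with label $123$ have level $2$.
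\end{proof}

\begin{example}
Suppose that all $P_i$ equal $Q$, and let $y$ be an interior point of $Q$. For small $\varepsilon>0$ take $P'=(2-\varepsilon)Q+\varepsilon y$ and $P''=(1+\varepsilon)Q-\varepsilon y$. There are no cells of level $1$, and $H$ has the same rows and columns as the matrix of \cite{K1}.

If the $P_i$ are two-dimensional rectangles with sides parallel to the axes, take for $P'$ and $P''$ a horizontal and a vertical segment. Then only the block $K$ is present, as in the Koszul formulas of \cite{BMT}. So the area condition is not necessary for an individual system.
\end{example}

\begin{proposition}\label{p:sharp}
Let $f_1,f_2,f_3$ be ternary forms of degrees $1,1,d$. If $\Res$ is the determinant of a hybrid matrix $H$ with complex coefficients, then $d\le3$.
\end{proposition}

\begin{proof}
The resultant has degrees $(d,d,1)$. So the label $3$ occurs in one more column than row. Listing first the rows and columns whose labels do not contain $3$, we get
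\[ H=\begin{pmatrix}H_1&*\\0&H_2\end{pmatrix}, \]
where $H_1$ has one more row than column and $H_2$ has one more column than row. Both depend only on $f_1$ and $f_2$. If $f_1,f_2$ are linearly independent, then $\Res\ne0$ for some $f_3$. Hence $H_1$ has full column rank at all points $(f_1,f_2)\in\mathbb P^2\times\mathbb P^2$ outside the diagonal.

Let $\alpha$ be the number of columns of $H_1$ whose label contains $1$, minus the number of such rows. Define $\beta$ in the same way for $2$, and $\gamma$ for the label $\{1,2\}$. We claim that $\alpha\le1$. This is clear if $H_1$ has no columns, so assume that it has some.

A row labeled $\{1,2\}$ would be a zero row of $H_1$. The rank would then drop on the zero set of the remaining square minor. That minor is zero or has positive degree, so its zero set is not contained in the diagonal. Thus there is no such row, and $\gamma\ge0$. Also, some maximal minor of $H_1$ is nonzero, and its degrees are at most $\alpha+1$ and $\beta+1$. Thus $\alpha,\beta\ge-1$.

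Let $h_1,h_2$ be the hyperplane classes. View $H_1$ as a map of vector bundles on $\mathbb P^2\times\mathbb P^2$, where a row or column labeled $I$ corresponds to $\OO(-\sum_{i\in I}h_i)$. The target minus the source has total Chern class
\[ (1-h_1)^{\gamma-\alpha}(1-h_2)^{\gamma-\beta}(1-h_1-h_2)^{-\gamma}, \]
whose part of degree two is
\[ \tfrac12\alpha(\alpha+1)h_1^2+(\alpha\beta+\gamma)h_1h_2+\tfrac12\beta(\beta+1)h_2^2 . \]
Outside the diagonal the cokernel of $H_1$ is a line bundle, so this class restricts to zero there. By the excision sequence for Chow groups it is a multiple of the class $h_1^2+h_1h_2+h_2^2$ of the diagonal. Equating the outer coefficients gives $\alpha+\beta=-1$ or $\alpha=\beta$. In the first case $\alpha\le0$. In the second case $\frac12\alpha(\alpha+1)=\alpha^2+\gamma\ge\alpha^2$, so $\alpha\le1$. This proves the claim.

Transposing $H$ and complementing all labels gives another hybrid matrix, in which $H_2^T$ plays the role of $H_1$. So the number $\alpha'$ of rows of $H_2$ whose label omits $1$, minus the number of such columns, is also at most $1$. The degree of $\det H$ in $f_1$ is $\alpha+(\alpha'+1)$. Hence $d\le3$.
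\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
Take $P'=\frac12P+\delta$ and $P''=\frac12P-\delta$. By the cancellation law for Minkowski sums of convex sets,
\[ m+P_{ij}\subset\tfrac12P\pm\delta\iff 2(m\mp\delta)+P_{ij}\subset P_k\iff 2(m\mp\delta)\in E_k . \]
So the hypothesis of Proposition \ref{p:split} fails only if $\delta$ lies in one of the six sets $\pm\frac12E_k+\Z^2$. Their images in $\R^2/\Z^2$ have total area at most $\frac12\sum_k\area(E_k)<1$. Hence some $\delta$ avoids them all. Proposition \ref{p:split} provides an admissible twist, and Theorem \ref{t:adm} gives the matrix.

For degrees $1,1,4$ the sets $E_1,E_2$ are empty and $E_3$ is twice the standard triangle, which has area $2$. By Proposition \ref{p:sharp} there is no hybrid matrix.
\end{proof}

\section{Future Work}\label{s:future}

The matrix $H$ is defined over $\Z$ and can be specialized to any ring. The matrix $M$ involves rational constants, which grow quickly with the polygons. We do not know whether every bivariate resultant is, up to sign, the Pfaffian of a matrix of linear forms with integer coefficients.

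The constant in Theorem \ref{t:det} is optimal, but we have not classified the individual triples of polygons that admit a hybrid determinant. Proposition \ref{p:sharp} also says nothing about determinants of matrices that are not hybrid.

Finally, both constructions are specific to two variables. The proof of Theorem \ref{t:pf} depends on the fact that removing the two ends of the Koszul complex leaves a single map. It would be interesting to know which mixed systems in three variables have an exact determinantal or Pfaffian formula.

\end{document}
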